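\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Frame}{\par\medskip\hrule height 0.8pt\medskip}
\newcommand{\subsec}[1]{\par\medskip\textbf{#1. }}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bbF}{\mathbb{F}}
\DeclareMathOperator{\parent}{par}

\title{Capacitated Metric Labeling\\ with Nearly Optimal Capacity Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polylogarithmic bi-criteria approximation algorithm for the Capacitated Metric Labeling
problem of \citet{AHKM}. The task is to map the $n$ vertices of a weighted graph to a metric space of
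$k$ labels, each of limited capacity, so as to minimize the assignment cost plus the total weighted
length of the edges. Our algorithm runs in polynomial time, has approximation ratio
$O(\log k\log(nk))$, and exceeds the capacities by a factor of $O(\log^2 k)$. Earlier algorithms with
polylogarithmic guarantees needed a constant number of labels or a special metric.

We also prove that the exponent $2$ is optimal. Unless NP has randomized quasi-polynomial time
algorithms, violation $\log^{2-\varepsilon}k$ does not suffice even for an exponentially large
approximation ratio. The previous lower bound was $\log^{1/2-\varepsilon}k$. Both results apply to the
Minimum Metric Quadratic Assignment problem: it becomes approximable when a location may host
$\log^{2\pm o(1)}n$ facilities, and not before.
\end{abstract}

\section{Introduction}
We study Capacitated Metric Labeling, a problem introduced by Andrews, Hajiaghayi, Karloff and Moitra
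(\citeyear{AHKM}). It adds capacities to the Metric Labeling problem of \citet{KT}. We state it in a
slightly more general form, in which the size of a vertex may depend on its label.

\begin{definition}[Capacitated Metric Labeling]
The input consists of a graph $G=(V,E)$ with $n$ vertices and edge weights $w_{uv}\ge 0$, a set $L$ of
$k\geq 2$ labels with a metric $d$ (zero distances are allowed), assignment costs $a(v,b)\ge 0$, and
sizes $\mu_b(v)\ge 0$ for $v\in V$, $b\in L$. The \emph{cost} and the \emph{load} of a labeling
$f:V\to L$ are, respectively,
$$\sum_{v\in V}a(v,f(v))+\sum_{(u,v)\in E}w_{uv}\,d(f(u),f(v))
\qquad\text{and}\qquad \max_{b\in L}\sum_{v:f(v)=b}\mu_b(v).$$
We seek a cheapest labeling of load at most $1$. We assume that one exists, and denote its cost by
$OPT$.
\end{definition}

If label $b$ can hold $n_b$ vertices, then $\mu_b(v)=1/n_b$. For example, the labels may be servers,
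$d$ the latency between them, and $G$ the traffic between processes that have to be placed on the
servers. One special case is among the oldest problems in combinatorial optimization \citep{KB}.

\begin{definition}[Minimum Metric Quadratic Assignment]
This is Capacitated Metric Labeling with $k=n$, all assignment costs equal to $0$, and all sizes equal
to $1$. Thus a labeling of load $1$ is a bijection between facilities (vertices) and locations (labels).
\end{definition}

Unless $\mathrm{P}=\mathrm{NP}$, this special case has no constant factor approximation \citep{Q}; see
\citet{HLS} for restricted classes of graphs. The general problem has no finite approximation ratio
\citep{AHKM}. So one has to allow a load greater than $1$, and the question is how large it must be.

\citet{AHKM} gave an $O(\log n)$ approximation for constant $k$. For large $k$ they proved, under a
complexity assumption, that a finite ratio requires load $\Omega(\log^{1/2-\varepsilon}k)$, and they
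showed that load $O(\log k)$ is achievable at zero cost when $OPT=0$. This leaves open whether
polylogarithmic ratio and polylogarithmic load can be achieved together. To our knowledge, the answer
was known only for special metrics. For the uniform metric with equal capacities, \citet{NS} obtained
ratio $O(\log n)$ with load $O(\log k)$. For the uniform metric with arbitrary capacities and no
assignment costs, \citet{KNST} obtained ratio $O(\log n)$ with constant load; \citet{MM} improved the
ratio to $O(\sqrt{\log n\log k})$ and allowed label-dependent sizes. For regular hierarchies of
identical processors, \citet{HJKS} and \citet{RS} obtained ratio $O(\log n)$ with load proportional to
the height of the hierarchy.

In this paper, we answer the question for all graphs and all metrics.

\begin{theorem}\label{thm:alg}
There is a randomized algorithm for Capacitated Metric Labeling that runs in expected polynomial time
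and always returns a labeling of load $O(\log^2k)$. The expected cost of the labeling is
$O(\log k\log(nk))\cdot OPT$.
\end{theorem}

The zero cost case might suggest that the right load is logarithmic. It is not.

\begin{theorem}\label{thm:hard}
Let $C$ be a positive integer. Suppose that a randomized polynomial-time algorithm for Minimum Metric
Quadratic Assignment returns, with probability at least $1/2$, a labeling of cost at most
$2^{n^C}OPT$ and load at most $\beta(n)$.
\begin{enumerate}
\item If $\beta(n)=O(\log^{2-\varepsilon}n)$ for some $\varepsilon\in(0,1)$, then
$\mathrm{NP}\subseteq\mathrm{RTIME}(2^{\operatorname{polylog}N})$.
\item If $\beta(n)=o(\log^2n/(\log\log n)^4)$, then
$\mathrm{NP}\subseteq\bigcap_{\delta>0}\mathrm{RTIME}(2^{N^\delta})$.
\end{enumerate}
\end{theorem}

Our algorithm embeds the metric into a tree, solves a linear program, and sends the vertices down the
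tree using the rounding of \citet{KT}. The loads are then correct in expectation. To make them
concentrated, we repeatedly split the vertices into groups that move independently. A group is formed
around a center, and it is small because the LP enforces the capacities conditionally on the position
of the center. These constraints are a tree version of the spreading constraints of \citet{BFK} and
\citet{MM}. As in the latter paper, we discard labels of LP mass $O(1/k)$ in order to get a bound in
terms of $k$. The main difficulty is that a vertex meets up to $\Theta(\log k)$ centers on its way down.
Conditioning on all of them, in the manner of \citet{BLNZ}, would take quasi-polynomial time. Instead,
we subtract one correction term per center. This gives a \emph{signed} measure on the labels, which we
show how to round. The centers are chosen by exponential shifts \citep{MPX}, and the ``be the leader''
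argument of \citet{KV} bounds the sum of the corrections.

For the lower bound, we amplify a constant gap over $h$ levels, where each level raises the load from
$s$ to $s+\Omega(\sqrt s)$. This recurrence is due to \citet{CMM}, who used it to prove
$\tilde\Omega(\log^2n)$ hardness for Shortest Path with vector costs. In their problem, the reduction
is free to prescribe which resources each choice consumes. In ours there is a single resource per
location and any facility may go anywhere, so the construction has to be encoded in the shapes of two
trees.

Thus we go beyond \citet{AHKM} in two ways. We remove the restriction on the number of labels, at the
price of a polylogarithmic load, and we raise the exponent in the lower bound on the load from $1/2$ to
$2$. Our two bounds on the load differ by a factor of $O((\log\log k)^4)$. We do not claim that the
approximation ratio in Theorem~\ref{thm:alg} is optimal.

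\section{Algorithm}
In this section, $d$ is given by a \emph{hierarchically separated tree} (HST); general metrics are
treated in Appendix~\ref{sec:general}. The nodes of the tree are distinct subsets of $L$. The root is
$L$, the children of a node partition it, and the leaves are the single labels. Every node $t$ has a
diameter $\Delta_t\ge0$. Leaves have diameter $0$, and $\Delta_c\le\Delta_t/5$ when $c$ is a child of
$t$. The distance between two labels is the diameter of the smallest node containing both. For
$t\ne L$, let $\parent(t)$ be the parent of $t$, and let $\ell_t=\Delta_{\parent(t)}$. Summing level by
level, we get for every nonnegative measure $m$ on $L$ and every node $s$,
\begin{equation}\label{eq:geom}
\sum_{t\subsetneq s}\Delta_t\,m(t)\le\tfrac14\Delta_s\,m(s),\qquad\text{and, if $s\neq L$,}\qquad
\sum_{t\subseteq s}\ell_t\,m(t)\le\tfrac54\ell_s\,m(s).
\end{equation}

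\subsec{LP Relaxation}
For every set of at most three vertices, the LP has a probability distribution on the labelings of this
set. We write $\PP$ for probabilities under these local distributions, and ``$v\to t$'' for the event
that the label of $v$ lies in $t$. Let
$$x_v(t)=\PP(v\to t),\qquad \delta_t(u,v)=\PP(u\to t,\,v\not\to t)+\PP(u\not\to t,\,v\to t),$$
and let $D(u,v)=\sum_{b,b'}\PP(u\to b,\,v\to b')\,d(b,b')$.

\Frame
\noindent\textbf{LP Relaxation}
$$\min\ \sum_{v\in V}\sum_{b\in L}a(v,b)\,x_v(b)+\sum_{(u,v)\in E}w_{uv}\,D(u,v)$$
\textbf{subject to:} the local distributions agree on their common vertices, and
\begin{equation}\label{lp:cap}
\sum_{v\in V}\mu_b(v)\,\PP(v\to b,\,z\to t)\le x_z(t)\qquad\text{for all $z\in V$, labels $b$ and nodes $t$.}
\end{equation}
\Frame

The LP has polynomial size. A labeling of load at most $1$ satisfies (\ref{lp:cap}), so the optimal
value $LP$ is at most $OPT$. Taking $t=L$ gives $\sum_v\mu_b(v)x_v(b)\le1$. Each $\delta_t$ satisfies
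the triangle inequality, and $|x_u(t)-x_v(t)|\le\delta_t(u,v)$. The nodes that contain exactly one of
two labels $b,b'$ form two chains, and the sum of $\ell_t$ over each chain is at most
$\frac54d(b,b')$. Hence
\begin{equation}\label{eq:delta}
\sum_{t\ne L}\ell_t\,\delta_t(u,v)\le3D(u,v).
\end{equation}

\subsec{Signatures and Signed Measures}
We give every vertex $v$ a \emph{signature} $\sigma_v(t)$ at every node $t$. Vertices with different
signatures will be rounded independently. We also replace $x_v$ with a signed measure $y_v$ on $L$,
which is negative on the labels that $v$ should avoid. The following theorem is proved in
Appendix~\ref{sec:sign}.

\begin{theorem}\label{thm:sign}
Given a feasible LP solution, one can sample in expected polynomial time signatures $\sigma_v(t)$ and
signed measures $y_v$ with the following properties. The first three always hold.
\begin{enumerate}
\item All vertices have the same signature at the root. If $\sigma_u(t)=\sigma_v(t)$, then
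$\sigma_u(s)=\sigma_v(s)$ for all $s\supseteq t$, and $x_u(t)\le2x_v(t)$.
\item $y_v(L)=1$, and $y_v(t)\le3x_v(t)-1/k$ for every node $t$.
\item Call a label $b$ \emph{good} for $v$ if $y_v(b)+x_v(b)>0$. If all vertices of a set $S$ have the
same signature at $t$, and $b\in t$ is good for all of them, then
$\sum_{v\in S}\mu_b(v)\,x_v(b)/x_v(t)\le5$.
\item For $u,v\in V$, let $I_t$ be the indicator of the event $\sigma_u(t)\ne\sigma_v(t)$, and let
$F=\{t\ne L: I_{\parent(t)}=0\}$. Then
$$\Exp\sum_{t\in F}\ell_t\big(|y_u(t)-y_v(t)|+x_v(t)I_t\big)\le O(\log(nk))\,D(u,v).$$
\end{enumerate}
\end{theorem}

\subsec{Algorithm}
A first attempt is to move $v$ from a node $t$ to a child $c$ with probability proportional to
$\max(0,y_v(c))$. Then $v$ always reaches a good label. However, cancellations can make $y_v(t)$ much
smaller than $x_v(t)$. In that case the probability of going from $t$ to $b$ can be much larger than
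$x_v(b)/x_v(t)$, and property 3 is of no use. We therefore add to $y_v$ a small multiple $r\,x_v$ of the
LP solution. We call $r$ the \emph{reserve}. When $v$ takes a step of probability $p$, its reserve grows
by $2\eta(1-p)$, where
$$\eta=\frac1{2\ln(16k^2)}.$$
The reserve prevents severe cancellations, and its growth pays for the variance of the step.

\Frame
\noindent\textbf{Algorithm for Capacitated Metric Labeling on an HST}

\smallskip
\noindent\textbf{Input:} an instance whose metric is an HST.\qquad\textbf{Output:} a labeling $f:V\to L$.
\begin{enumerate}
\item Solve the LP. Sample signatures and signed measures by Theorem~\ref{thm:sign}.
\item For every $v$, set $q_v(L)=1$ and $r_v(L)=0$. Going down the tree, for every node $t$ with
$q_v(t)>0$ and every child $c$ of $t$, set
\begin{align*}
m_v(c)&=\max\big(0,\ y_v(c)+r_v(t)x_v(c)\big),& p_v(c)&=m_v(c)\Big/\sum_{c'\text{ child of }t}m_v(c'),\\
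q_v(c)&=q_v(t)\,p_v(c),& r_v(c)&=r_v(t)+2\eta(1-p_v(c)).
\end{align*}
If $q_v(t)=0$, set $q_v=0$ on all descendants of $t$.
\item Put all vertices at the root, and process the internal nodes $t$ from the top down. Divide the
vertices located at $t$ into \emph{groups} by their signatures at $t$. For each group $Z$ in turn, let
$\mathcal O=\{(c,\sigma_v(c)): v\in Z,\ c\text{ child of }t\}$, and repeat the following
\emph{iteration} until no vertex of $Z$ remains at $t$:
\begin{itemize}
\item Pick $(c,\sigma)\in\mathcal O$ and $\tau\in(0,1)$ independently and uniformly at random.
\item Move to $c$ every remaining $v\in Z$ with $\sigma_v(c)=\sigma$ and $p_v(c)>\tau$.
\end{itemize}
\item Let $f(v)$ be the leaf at which $v$ is located.
\end{enumerate}
\Frame

Lemma~\ref{lem:basic} below shows that the denominators in Step 2 are positive. In one iteration, a
remaining vertex $v\in Z$ moves to $c$ with probability $p_v(c)/|\mathcal O|$, so it moves with
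probability $1/|\mathcal O|$. Consequently, given the outcome of Step 1, $v$ visits $t$ with
probability $q_v(t)$.

\subsec{Analysis}
We prove the following guarantee.

\begin{theorem}\label{thm:main}
The algorithm makes at most $n^2k^2$ iterations in expectation. The expected cost of $f$ is
$O(\log(nk))\cdot LP$. With probability at least $1/2$, the load of $f$ is at most
$1+20\eta^{-1}\ln(4ek)=O(\log^2k)$.
\end{theorem}

We begin with the properties of Step 2. For a node $t$ with $q_v(t)>0$, let
$g_v(t)=y_v(t)+r_v(t)x_v(t)$. By property 2,
\begin{equation}\label{eq:gupper}
g_v(t)\le(3+r_v(t))\,x_v(t)-1/k.
\end{equation}

\begin{lemma}\label{lem:basic}
If $q_v(t)>0$, then
\begin{enumerate}
\item[(a)] $g_v(t)\ge2\eta\,x_v(t)>0$;
\item[(b)] $q_v(t)\le3x_v(t)$ and $(3+r_v(t))\,q_v(t)\le3g_v(t)$;
\item[(c)] $q_v(t)\le e^{-r_v(t)/(2\eta)}$.
\end{enumerate}
Moreover, for every child $c$ of $t$ with $p_v(c)>0$,
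\begin{equation}\label{eq:step}
g_v(c)\ge p_v(c)\,g_v(t)+2\eta(1-p_v(c))\,x_v(c).
\end{equation}
\end{lemma}
\begin{proof}
We omit the index $v$. At the root, $g=x=q=1$ and $r=0$, so (a)--(c) hold. Suppose that they hold at an
internal node $t$. Since $x$ and $y$ are additive, $\sum_{c'}m(c')\ge g(t)>0$. Let $c$ be a child with
$p=p(c)>0$. Then $m(c)\ge p\,g(t)$ and $g(c)=m(c)+(r(c)-r(t))x(c)$, which gives (\ref{eq:step}). By
property 2 and by (b) at $t$,
$$(3+r(t))\,x(c)\ \ge\ m(c)\ \ge\ p\,g(t)\ \ge\ (3+r(t))\,q(c)/3.$$
Hence $3x(c)\ge q(c)>0$, and
$$3g(c)\ge(3+r(t))q(c)+(r(c)-r(t))q(c)=(3+r(c))q(c).$$
This is (b) at $c$. Item (a) follows from (\ref{eq:step}) and $g(t)\ge2\eta x(t)\ge2\eta x(c)$. Item (c)
follows from $p\le e^{-(1-p)}$.
\end{proof}

Next we bound the load of a single label.

\begin{lemma}\label{lem:load}
Fix the outcome of Step 1. For every label $b$,
$$\Pr\Big(\sum_{v:f(v)=b}\mu_b(v)>1+20\eta^{-1}\ln(4ek)\Big)\le\frac1{2k}.$$
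\end{lemma}
\begin{proof}
Let $R=\{v: q_v(b)>0\text{ and }r_v(b)\le1\}$. We first deal with the other vertices. Suppose that
$q_v(b)>0$ and $r=r_v(b)>1$. Since $g_v(b)>0$, inequality (\ref{eq:gupper}) gives
$x_v(b)\ge1/(k(3+r))$. By Lemma~\ref{lem:basic}(c),
$$\frac{q_v(b)}{x_v(b)}\le k(3+r)(16k^2)^{-r}\le\frac1{4k}.$$
So the expected total size of the vertices outside $R$ that get label $b$ is at most $1/(4k)$. This size
exceeds $1$ with probability at most $1/(4k)$.

The label $b$ is good for every $v\in R$, because $y_v(b)+x_v(b)\ge g_v(b)>0$. For $v\in R$ and
$t\ni b$, define
$$\alpha_v(t)=\frac{\mu_b(v)\,x_v(b)}{5\,x_v(t)},\qquad \Gamma_v(t)=\frac{g_v(t)}{\eta\,x_v(t)}-1.$$
By Lemma~\ref{lem:basic}(a), $\Gamma_v(t)\ge1$. At any moment of Step 3, let $t_v$ be the current
location of $v$, and let
$$\Phi=\sum_{v\in R:\ b\in t_v}\frac{\alpha_v(t_v)}{\Gamma_v(t_v)}.$$
We claim that $e^\Phi$ is a supermartingale.

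Iterations at nodes that do not contain $b$ leave $\Phi$ unchanged. Consider an iteration at $t\ni b$.
Let $c$ be the child of $t$ containing $b$, and let $\rho_v=x_v(c)/x_v(t)$, so that
$\alpha_v(t)=\rho_v\alpha_v(c)$. Let $S$ be the set of vertices of $R$ that move in this iteration. If
they move to $c$, they have the same signature at $c$. Then $\sum_{v\in S}\alpha_v(c)\le1$ by
property~3, and the new value $\Phi'$ satisfies
$$\Phi'-\Phi=\sum_{v\in S}\alpha_v(c)\Big(\frac1{\Gamma_v(c)}-\frac{\rho_v}{\Gamma_v(t)}\Big).$$
If they move to another child, then $\Phi'-\Phi=-\sum_{v\in S}\alpha_v(t)/\Gamma_v(t)$, and
$\sum_{v\in S}\alpha_v(t)\le1$ since $S$ lies in one group. By convexity,
$\exp(\sum\alpha_v\xi_v)-1\le\sum\alpha_v(e^{\xi_v}-1)$ for all real $\xi_v$ and all nonnegative
$\alpha_v$ with $\sum\alpha_v\le1$. Applying this in both cases, we bound the conditional expectation
of $e^{\Phi'-\Phi}-1$ by
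$$\frac1{|\mathcal O|}\sum_v\alpha_v(c)\Big[p_v(c)\big(e^{1/\Gamma_v(c)-\rho_v/\Gamma_v(t)}-1\big)
-(1-p_v(c))\,\rho_v\big(1-e^{-1/\Gamma_v(t)}\big)\Big],$$
where $v$ ranges over the remaining vertices of the group that belong to $R$.

We show that every bracket is nonpositive. Write $p=p_v(c)$, $\rho=\rho_v$, $\Gamma=\Gamma_v(t)$,
$\Gamma'=\Gamma_v(c)$, and put $\kappa=p/\rho\ge p>0$ and $B=\kappa(\Gamma+1)+1-p$. Dividing
(\ref{eq:step}) by $\eta x_v(c)$, we get
$$\Gamma'\ \ge\ \kappa(\Gamma+1)+1-2p\ =\ p\cdot\kappa\Gamma+(1-p)B+p(\kappa-p)\ \ge\ p\cdot\kappa\Gamma+(1-p)B.$$
By the convexity of $\xi\mapsto1/\xi$, it follows that $1/\Gamma'\le\rho/\Gamma+(1-p)/B$. Now use
$e^\xi-1\le\xi/(1-\xi)$ with $\xi=(1-p)/B<1$, and then $e^{1/\Gamma}\ge1+1/\Gamma$:
$$p\big(e^{1/\Gamma'-\rho/\Gamma}-1\big)\le\frac{p(1-p)}{\kappa(\Gamma+1)}=\frac{(1-p)\rho}{\Gamma+1}
\le(1-p)\rho\big(1-e^{-1/\Gamma}\big).$$
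This proves the claim.

Initially, $\Phi\le\sum_{v\in R}\alpha_v(L)\le1$. Let $X$ be the total size of the vertices of $R$ that
get label $b$. For $v\in R$ we have $\alpha_v(b)=\mu_b(v)/5$ and, by (\ref{eq:gupper}),
$\Gamma_v(b)\le4/\eta$. So at the end $\Phi\ge\eta X/20$. Step 3 terminates almost surely, and
Fatou's lemma gives $\Exp\,e^{\eta X/20}\le e$. Therefore
$\Pr(X>20\eta^{-1}\ln(4ek))\le1/(4k)$.
\end{proof}

It remains to bound the lengths of the edges.

\begin{lemma}\label{lem:cost}
For all $u,v\in V$, $\ \Exp\,d(f(u),f(v))\le O(\log(nk))\,D(u,v)$.
\end{lemma}
\begin{proof}
Fix the outcome of Step 1. Let $I_t$ and $F$ be as in property 4, and write $\delta_t=\delta_t(u,v)$.
Let $U$ be the set of internal nodes $t$ with $q_u(t)>0$, $q_v(t)>0$ and $I_t=0$. Ancestors of nodes in
$U$ are in $U$, and children of nodes in $U$ are in $F$. For $t\in U$, let
$\Pi(t)=\sum_c|p_u(c)-p_v(c)|$. Here and below, $\sum_c$ is over the children of $t$.

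Say that $u$ and $v$ \emph{split} at $t$ if they are in the same group at $t$ but leave $t$ in different
iterations. In this case $t\in U$ and $d(f(u),f(v))\le\Delta_t$. If they never split, then
$f(u)=f(v)$. Suppose that both are in the group being processed at $t$ and have not moved yet. An
iteration moves $v$ but not $u$ with probability at most
$$\frac1{|\mathcal O|}\sum_c\big(\max(0,p_v(c)-p_u(c))+p_v(c)I_c\big).$$
It moves $u$ but not $v$ with the same probability as $v$ but not $u$, because each of them moves with
probability $1/|\mathcal O|$. It moves at least one of them with probability at least $1/|\mathcal O|$.
Hence they split with conditional probability at most $\Pi(t)+2\sum_cp_v(c)I_c$. Using
$q_v(t)p_v(c)\le3x_v(c)$, we get
\begin{equation}\label{eq:cost}
\Exp\,d(f(u),f(v))\le\Sigma+6\sum_{c\in F}\ell_c\,x_v(c)I_c,\qquad\text{where}\quad
\Sigma=\sum_{t\in U}\Delta_t\,q_v(t)\,\Pi(t).
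\end{equation}

Nonzero vectors $m,m'$ satisfy
$\big\|m/\|m\|_1-m'/\|m'\|_1\big\|_1\le2\|m-m'\|_1/\|m\|_1$. Since $\sum_cm_v(c)\ge g_v(t)$,
\begin{equation}\label{eq:Pi}
\Pi(t)\le\frac2{g_v(t)}\sum_c\Big(|y_u(c)-y_v(c)|+r_v(t)\,\delta_c+|r_u(t)-r_v(t)|\,x_u(c)\Big).
\end{equation}
Two probability vectors differ in one coordinate by at most half of their $\ell_1$ distance, so
$|r_u(t)-r_v(t)|\le\eta\sum_{s\supsetneq t}\Pi(s)$. By property 1 and Lemma~\ref{lem:basic}(a),
$\sum_cx_u(c)=x_u(t)\le2x_v(t)\le g_v(t)/\eta$. By Lemma~\ref{lem:basic}(b), $q_v(t)\le g_v(t)$ and
$r_v(t)q_v(t)\le3g_v(t)$. Thus
$$q_v(t)\,\Pi(t)\le\sum_c\big(2|y_u(c)-y_v(c)|+6\delta_c\big)+2q_v(t)\sum_{s\supsetneq t}\Pi(s).$$
Multiply by $\Delta_t$ and sum over $t\in U$. By (\ref{eq:geom}), the last term contributes at most
$2\sum_{s\in U}\Pi(s)\cdot\frac14\Delta_sq_v(s)=\Sigma/2$. Therefore
$$\Sigma\le\sum_{c\in F}\ell_c\big(4|y_u(c)-y_v(c)|+12\delta_c\big).$$
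Substitute this into (\ref{eq:cost}), average over Step 1, and apply property 4 and (\ref{eq:delta}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A vertex visits fewer than $k$ internal nodes. At each of them, it moves after $|\mathcal O|\le nk$
iterations of its group in expectation. This bounds the number of iterations. Since
$q_v(b)\le3x_v(b)$, the expected assignment cost is at most $3\,LP$. Lemma~\ref{lem:cost} bounds the
expected cost of the edges. The bound on the load follows from Lemma~\ref{lem:load} by a union bound over
the labels.
\end{proof}

\section{Hardness}
We prove Theorem~\ref{thm:hard} through a problem about trees. Let $A$ and $B$ be rooted trees with all
leaves at one common depth. A \emph{homomorphism} from $A$ to $B$ maps the root to the root, and the
children of every node to children of its image. Its \emph{load} is the largest number of leaves of $A$
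mapped to one leaf of $B$.

We use the following result of \citet{P}. There is a constant $\gamma\in(0,1)$ such that it is NP-hard to
distinguish $3$-colorable graphs (\emph{yes-instances}) from graphs in which every $3$-coloring leaves
at least a $\gamma$ fraction of the edges monochromatic (\emph{no-instances}).

\begin{theorem}\label{thm:trees}
Given a graph $G_0$ with $N$ edges and no isolated vertices, and an integer $h\ge2$, one can construct
trees $A$ and $B$ as above in time $2^{O(h\log h\log(Nh))}$. The number $n$ of leaves of $B$ is at least
$3^h$ and at least the number of leaves of $A$, and the depth is $O(\log n)$. If $G_0$ is a yes-instance,
there is a homomorphism of load $1$. If $G_0$ is a no-instance, every homomorphism has load at least
$\gamma h^2/216$.
\end{theorem}

\subsec{Types}
We first build a large family of trees, none of which fits into another.

\begin{lemma}\label{lem:types}
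For all integers $\Lambda\ge2$ and $J\ge1$, there are trees $T_\tau$, $\tau\in\{0,1\}^J$, each with
$\Lambda^{2J}$ leaves, all at depth $3J$, such that for $\tau\ne\tau'$ every homomorphism from $T_\tau$ to
$T_{\tau'}$ has load at least $\Lambda$.
\end{lemma}
\begin{proof}
In $T_\tau$, let the nodes at depths $3j-3$, $3j-2$, $3j-1$ have $\Lambda,1,\Lambda$ children,
respectively, if $\tau_j=0$, and $1,\Lambda^2,1$ children if $\tau_j=1$. In units of
$\Lambda^{2(J-j)}$, the numbers of leaves below a node of depth $3j-2$ and below a node of depth $3j-1$
are $(\Lambda,\Lambda)$ if $\tau_j=0$, and $(\Lambda^2,1)$ if $\tau_j=1$. So if $\tau_j\ne\tau'_j$, then at
one of these two depths a node of $T_\tau$ has $\Lambda$ times as many leaves below it as its image.
\end{proof}

\subsec{Construction}
Let $W$ be an alphabet consisting of the vertices of $G_0$, the edges of $G_0$, and three further letters
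$1,2,3$. Let $Q$ be the least prime greater than $\max(h^5,6N)$, and fix an embedding of $W$ into
$\bbF_Q$. Every edge $e=(u,v)$ defines a triple $\{u,v,e\}\subseteq W$. Form a list of triples
$(Z_i)_{i\in\bbF_Q}$ in which each of these appears $\lfloor Q/(2N)\rfloor\ge Q/(4N)$ times, and all
other entries are $\{1,2,3\}$.

A coloring $\chi:W\to\{1,2,3\}$ is \emph{legal} if it fixes $1$, $2$ and $3$. A triple is \emph{rainbow}
if it gets three different colors. In a yes-instance, some legal coloring makes all triples rainbow. In a
no-instance, every legal coloring satisfies, for a uniformly random $i$,
\begin{equation}\label{eq:rainbow}
\Pr(Z_i\text{ is rainbow})\ge1/2,\qquad\Pr(Z_i\text{ is not rainbow})\ge\gamma/4.
\end{equation}

For a word $a=a_1\dots a_j$ over $W$, let $P_a(X)=\sum_ia_iX^{i-1}\in\bbF_Q[X]$. A \emph{key}
$(\zeta,\lambda,\nu)\in\bbF_Q^3$ assigns to $a$ the triple $Z_{\lambda P_a(\zeta)+\nu}$. Given a sequence
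of keys $\omega=(\omega_1,\dots,\omega_j)$, we say that $a_1\dots a_j$ \emph{follows} $\omega$ if each
$a_i$ belongs to the triple that $\omega_i$ assigns to $a_1\dots a_{i-1}$. Let $\Omega$ be the set of all
sequences of $h$ keys. A word $b\in\{1,2,3\}^h$ is \emph{compatible} with $a\in W^h$ if $b_i=a_i$ whenever
$a_i\in\{1,2,3\}$.

The set of \emph{types} is the disjoint union of $\Omega$ and $W^h$. Apply Lemma~\ref{lem:types} with
$\Lambda=h^2$ and $J=\lceil\log_2(2Q^{3h})\rceil$ to get a different tree $T_\tau$ for every type $\tau$. To
\emph{attach} $T_\tau$ to a node means to make the root of a new copy of $T_\tau$ its child.
\begin{itemize}
\item To get $A$, take the prefix tree of $W^h$. To every $a\in W^h$, attach $T_a$, and attach $T_\omega$
for every $\omega\in\Omega$ that $a$ follows.
\item To get $B$, take the prefix tree of $\{1,2,3\}^h$. To every $b\in\{1,2,3\}^h$, attach $T_\omega$ for
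every $\omega\in\Omega$, and attach $T_a$ for every $a$ with which $b$ is compatible.
\end{itemize}

\subsec{Analysis}
The next lemma describes what happens at one level.

\begin{lemma}\label{lem:grow}
Let $G_0$ be a no-instance, let $0\le j<h$, and let $S\subseteq W^j$ with $|S|\le h^2$. Let $\chi_a$ be a
legal coloring for every $a\in S$. Then there are a key and a color such that at least
$|S|+\sqrt{\gamma|S|/24}$ pairs $(a,x)$ have the following properties: $a\in S$, the letter $x$ is in
the triple that the key assigns to $a$, and $\chi_a(x)$ is this color.
\end{lemma}
\begin{proof}
The polynomials $P_a$, $a\in S$, are distinct and have degree less than $h$. Since $Q>h^5\geq h|S|^2$,
there is a point $\zeta$ at which they take distinct values. Choose $\lambda,\nu\in\bbF_Q$ uniformly at
random. The indices $\lambda P_a(\zeta)+\nu$, $a\in S$, are uniform and pairwise independent.

Let $Y_a\in\mathbb Z^3$ be the vector of color counts under $\chi_a$ of the triple assigned to $a$, minus
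$(1,1,1)$. Its coordinates sum to $0$. We have $Y_a=0$ if the triple is rainbow, and $\|Y_a\|_2^2\ge2$
otherwise. If $Y'_a$ is an independent copy of $Y_a$, then by (\ref{eq:rainbow}),
$$\Exp\|Y_a-\Exp Y_a\|_2^2=\tfrac12\Exp\|Y_a-Y_a'\|_2^2\ge2\Pr(Y_a=0)\Pr(Y_a\ne0)\ge\gamma/4.$$
Let $Y=\sum_aY_a$. By pairwise independence, $\Exp\|Y\|_2^2\ge\Exp\|Y-\Exp Y\|_2^2\ge\gamma|S|/4$. Fix
$\lambda,\nu$ for which $\|Y\|_2^2\ge\gamma|S|/4$, and let $y$ be the largest coordinate of $Y$. As the
coordinates of $Y$ sum to $0$, it is a convex combination of the permutations of $(y,y,-2y)$. Hence
$\|Y\|_2^2\le6y^2$, and $y\ge\sqrt{\gamma|S|/24}$. The corresponding color occurs in $|S|+y$ pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Each $T_\tau$ has $h^{4J}$ leaves, where $J=O(h\log(Nh))$, and both $A$ and $B$ have depth $h+1+3J$. This
gives the bounds on the size and the depth. Exactly $3^h$ words follow each $\omega\in\Omega$, and each
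$a\in W^h$ has a compatible word. So $B$ has at least as many copies of each $T_\tau$ as $A$.

Suppose that $G_0$ is a yes-instance, and let $\chi$ be a legal coloring that makes all triples rainbow.
Map words to words by applying $\chi$ to every letter. Then $\chi(a)$ is compatible with $a$, so we can map
each tree attached to $a$ isomorphically onto the tree of the same type attached to $\chi(a)$. A tree
$T_a$ occurs only once in $A$. If two different words follow $\omega$, then at the first position where
they differ their letters lie in one triple, so the words have different images. Thus the load is $1$.

Suppose that $G_0$ is a no-instance, and let $\varphi$ be a homomorphism. We may assume that its load is
less than $h^2$. By Lemma~\ref{lem:types}, $\varphi$ maps every attached tree into an attached tree of the
same type. In particular, $\varphi(a)$ is compatible with $a$ for all $a\in W^h$. For a word $a$ of length
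less than $h$ and $x\in W$, let $\chi_a(x)$ be the last letter of $\varphi(ax)$. Extending $ax$ to a word
of length $h$ and using compatibility, we see that $\chi_a$ is legal.

Let $\epsilon=\sqrt{\gamma/216}$ and $s_j=(1+\epsilon j)^2$. We show by induction on $j\le h$ that there
are keys $\omega_1,\dots,\omega_j$ and at least $s_j$ words in $W^j$ that follow them and have the same
image under $\varphi$. For $j=0$, take the empty word. Given such words for $j<h$, apply
Lemma~\ref{lem:grow} to a set of $\lceil s_j\rceil\le(j+1)^2\le h^2$ of them, and let $\omega_{j+1}$ be
the resulting key. The words $ax$ given by the lemma follow $(\omega_1,\dots,\omega_{j+1})$ and have the
same image. Their number is at least $s_j+3\epsilon\sqrt{s_j}\ge(\sqrt{s_j}+\epsilon)^2=s_{j+1}$.

For $j=h$ we obtain $\omega\in\Omega$ such that at least $s_h\ge\gamma h^2/216$ copies of $T_\omega$ in
$A$ are mapped into a single copy of $T_\omega$ in $B$. So the load is at least $\gamma h^2/216$.
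\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Construct $A$ and $B$ by Theorem~\ref{thm:trees}, and let $M=2^{n^C}n^2$. For two leaves of a tree, write
$u\wedge v$ for the depth of their lowest common ancestor. The locations are the $n$ leaves of $B$, with
the ultrametric $d(b,b')=M^{-(b\wedge b')}$ for $b\ne b'$. The facilities are the leaves of $A$, with
$w_{uv}=M^{u\wedge v}$ for all $u\ne v$. We add isolated facilities to bring their number to $n$. This
instance has bit size polynomial in $n$.

Under a homomorphism of load $1$, each pair of facilities costs at most $1$. So in a yes-instance
$OPT<n^2$, and with probability at least $1/2$ the algorithm returns a labeling of cost less than $M$ and
load at most $\beta(n)$. Conversely, a labeling $f$ of cost less than $M$ satisfies
$f(u)\wedge f(v)\ge u\wedge v$ for all leaves $u,v$ of $A$. Thus $f$ maps all leaves below a node of $A$ to
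leaves below one node of $B$ of the same depth, and this defines a homomorphism. In a no-instance, the
load of $f$ is therefore at least $\gamma h^2/216$. So if $\beta(n)=o(h^2)$, we can distinguish the two
cases for all large $N$, with one-sided error, in time $2^{O(h\log h\log(Nh))}$.

For item 1, take $h=\lceil(\log N)^{2/\varepsilon}\rceil$. The running time is quasi-polynomial in $N$.
We have $\log n=O(h^{1+\varepsilon/2}\log h)$, and so $\beta(n)=O(h^{2-\varepsilon^2/2}\log^2h)=o(h^2)$.

For item 2, take $h=\lceil N^\delta\rceil$ for a constant $\delta>0$. Then $n\ge3^h$ and
$\log n=O(h\log^2h)$, so $\log^2n/(\log\log n)^4=O(h^2)$ and again $\beta(n)=o(h^2)$. The running time is
$2^{O(N^\delta\log^2N)}$. Since $\delta$ is arbitrary, item 2 follows.
\end{proof}

\appendix
\section{Signatures and Signed Measures}\label{sec:sign}
In this section, we prove Theorem~\ref{thm:sign}.

\subsec{Checkpoints}
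Choose $\theta\in[0,1)$ uniformly at random. Let $\hat x_v(t)$ be $x_v(t)$ rounded up to the nearest
number of the form $2^{\theta+j}$, $j\in\mathbb Z$; let $\hat x_v(t)=0$ if $x_v(t)=0$. Then
$x_v(t)\le\hat x_v(t)\le2x_v(t)$. A node $s\ne L$ is a \emph{checkpoint} of $v$ if
$$1/(4k)\le\hat x_v(s)<\hat x_v(\parent(s)).$$
Let $K_v(t)$ be the set of checkpoints $s\supseteq t$ of $v$. Since $\hat x_v$ at least halves at every
checkpoint, $|K_v(t)|=O(\log k)$.

\subsec{Centers}
Let $\lambda=16\ln(2n)$. Sample independent exponential random variables $\xi_z$, $z\in V$, of rate
$\lambda$, conditioned on $\max_z\xi_z\le1/16$. By a union bound, this event has probability at least
$1/2$. The \emph{center} $z_v(t)$ is the vertex $z$ with the largest \emph{score}
$$\xi_z-\sum_{s\in K_v(t)}\frac{\delta_s(z,v)}{\hat x_v(s)}.$$
Ties have probability $0$. The signature $\sigma_v(t)$ is the list of pairs $(\hat x_v(s),z_v(s))$ for all
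$s\supseteq t$. Property 1 is immediate. Note also that $\sigma_v(t)$ determines $K_v(t)$.

\begin{lemma}\label{lem:leader}
For all $v$ and $t$, $\ \sum_{s\in K_v(t)}\delta_s(z_v(s),v)/\hat x_v(s)\le1/16$.
\end{lemma}
\begin{proof}
Follow the largest score along the path from the root to $t$. It starts at $\max_z\xi_z\le1/16$ and
changes only at checkpoints. At a checkpoint $s$, the new largest score is the old score of $z_v(s)$ minus
$\delta_s(z_v(s),v)/\hat x_v(s)$. So the largest score drops by at least this amount. It stays
nonnegative, because the score of $v$ itself is always $\xi_v$.
\end{proof}

\subsec{Signed Measures}
For a checkpoint $s$ of $v$ and a node $t\subseteq s$, let
$$\pi_{v,s}(t)=\PP\big(v\to t,\ z_v(s)\not\to s\big),\qquad\epsilon_{v,s}=\pi_{v,s}(s)/x_v(s).$$
Define
$$y_v(t)=2x_v(t)-\frac{|t|}k-8\sum_{s\in K_v(t)}\big(\pi_{v,s}(t)-\epsilon_{v,s}\,x_v(t)\big).$$
If $t$ is itself a checkpoint, the term $s=t$ vanishes. So for $t\ne L$ we may equally sum over
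$K_v(\parent(t))$. It follows that $y_v(t)$ is the sum of $y_v(c)$ over the children $c$ of $t$. Hence
$y_v$ is a signed measure on $L$. We now verify the remaining properties.

\begin{proof}[Proof of property 2]
Clearly $y_v(L)=1$. We have $\epsilon_{v,s}\le2\delta_s(z_v(s),v)/\hat x_v(s)$, so
$\sum_{s\in K_v(t)}\epsilon_{v,s}\le1/8$ by Lemma~\ref{lem:leader}. Therefore
\begin{equation}\label{eq:yupper}
y_v(t)\le3x_v(t)-\frac1k-8\sum_{s\in K_v(t)}\pi_{v,s}(t),
\end{equation}
and the last sum is nonnegative.
\end{proof}

\begin{proof}[Proof of property 3]
Assume that $S\ne\varnothing$. For $v\in S$, the label $b$ is good, so (\ref{eq:yupper}) gives
$x_v(b)>1/(4k)$ and $\pi_{v,s}(b)<x_v(b)/2$ for all $s\in K_v(b)$. The value $\hat x=\hat x_v(t)$ is the
same for all $v\in S$. So is the highest node $s\supseteq t$ with $\hat x_v(s)=\hat x$, and so is the
center $z=z_v(s)$. Also, $x_v(t)\ge\hat x/2$ for all $v\in S$.

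If $s=L$, then $\hat x\ge1$, and the sum in property 3 is at most $2\sum_v\mu_b(v)x_v(b)\le2$. Otherwise $s$
is a checkpoint of every $v\in S$, since $\hat x\ge x_v(b)>1/(4k)$. Then
$\PP(v\to b,\,z\to s)=x_v(b)-\pi_{v,s}(b)\ge x_v(b)/2$. By Lemma~\ref{lem:leader},
$x_z(s)\le x_v(s)+\delta_s(z,v)\le\frac{17}{16}\hat x$. Constraint (\ref{lp:cap}) now gives
\[
\sum_{v\in S}\frac{\mu_b(v)\,x_v(b)}{x_v(t)}\le\frac4{\hat x}\sum_{v\in S}\mu_b(v)\,\PP(v\to b,\,z\to s)
\le\frac{4\,x_z(s)}{\hat x}<5.\qedhere
\]
\end{proof}

\begin{proof}[Proof of property 4]
Write $\delta_t=\delta_t(u,v)$. For $t\ne L$, let $\psi_t=\sum_{s:\,t\subseteq s\ne L}\delta_s/x_v(s)$ if
$x_v(t)>0$, and $\psi_t=0$ otherwise. Changing the order of summation and using (\ref{eq:geom}) and
(\ref{eq:delta}), we get
\begin{equation}\label{eq:psi}
\sum_{t\ne L}\ell_t\,x_v(t)\,\psi_t\le\frac54\sum_{s\ne L}\ell_s\delta_s\le4D(u,v).
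\end{equation}

We first compare the signed measures. Let $t\in F$. Then $K_u(\parent(t))=K_v(\parent(t))$; call this set
$K$. For $s\in K$ we have $z_u(s)=z_v(s)$. The local distribution on $u$, $v$ and this center shows that
$|\pi_{u,s}(t')-\pi_{v,s}(t')|\le\delta_{t'}$ for all $t'\subseteq s$. Hence
$$|\epsilon_{u,s}-\epsilon_{v,s}|\,x_v(s)\le\epsilon_{u,s}|x_v(s)-x_u(s)|+|\pi_{u,s}(s)-\pi_{v,s}(s)|\le2\delta_s,$$
and so $|\epsilon_{u,s}x_u(t)-\epsilon_{v,s}x_v(t)|\le\delta_t+2x_v(t)\delta_s/x_v(s)$. Summing over
$s\in K$,
$$|y_u(t)-y_v(t)|\le(2+16|K|)\,\delta_t+16\,x_v(t)\psi_t.$$
By (\ref{eq:delta}) and (\ref{eq:psi}), we always have
$\sum_{t\in F}\ell_t|y_u(t)-y_v(t)|\le O(\log k)\,D(u,v)$.

We now compare the signatures. Fix $t\ne L$ with $x_v(t)>0$. If $t\in F$ and $I_t=1$, then one of two
events occurs.

The first event is $\hat x_u(t)\ne\hat x_v(t)$. Let $\rho\in[0,1]$ be the ratio of the smaller of
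$x_u(t),x_v(t)$ to the larger. This event has probability
$$\min(1,\log_2(1/\rho))\le2(1-\rho)\le2\delta_t/x_v(t)\le2\psi_t.$$

The second event is that $\hat x_u(s)=\hat x_v(s)$ for all $s\supseteq t$, but $z_u(t)\ne z_v(t)$. Fix
$\theta$ for which these equalities hold. By the triangle inequality for $\delta_s$, the scores of every
$z$ with respect to $u$ and to $v$ differ by at most $\psi_t$. So the centers coincide if the largest score
for $v$ leads all other scores by more than $2\psi_t$. Ignore for a moment the conditioning on
$\max_z\xi_z$. Fix $z$ and all $\xi_{z'}$ with $z'\ne z$. Then $z$ has the largest score if $\xi_z$ exceeds
a certain threshold $T$, and it leads by more than $2\psi_t$ if $\xi_z>T+2\psi_t$. For every real $T$, we
have $\Pr(\xi_z>T+2\psi_t)\ge e^{-2\lambda\psi_t}\Pr(\xi_z>T)$. Averaging and summing over $z$, we see that
the centers differ with probability at most $1-e^{-2\lambda\psi_t}\le2\lambda\psi_t$. The conditioning at
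most doubles this probability.

Thus $\Pr(t\in F,\ I_t=1)\le(2+4\lambda)\psi_t$, and (\ref{eq:psi}) gives
$\Exp\sum_{t\in F}\ell_tx_v(t)I_t\le O(\log(2n))\,D(u,v)$.
\end{proof}

\section{General Metrics}\label{sec:general}
\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By the theorem of \citet{FRT}, we can sample in polynomial time an ultrametric $d'$ on $L$ such that
$d'\ge d$ and $\Exp\,d'(b,b')\le O(\log k)\,d(b,b')$ for all $b,b'$. (Labels at distance $0$ are treated
as one point in this step.) Round all nonzero distances up to integer powers of $5$. The closed balls of
the resulting ultrametric, together with the single labels, form an HST. The expected value of the LP
for this HST is $O(\log k)\cdot OPT$.

Keep the HST fixed, and run the algorithm of Theorem~\ref{thm:main} until it returns a labeling that
satisfies the load bound of that theorem and costs at most four times its bound on the expected cost. Each
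run succeeds with probability at least $1/4$. The labeling we get has load $O(\log^2k)$. Its cost is
$O(\log(nk))\cdot LP$ in the HST, and it is no larger in the metric $d$.
\end{proof}

\begin{remark}
We described the algorithm with exact real numbers, but polynomial precision is enough. The variables
$\theta$ and $\xi_z$ matter only through the discrete choices of rounding exponents, checkpoints and
centers. Given these choices, the numbers $y_v(t)$ are rationals of polynomial size. As in (\ref{eq:Pi}),
an error $\varepsilon$ in $r_v(t)$ changes the vector $(p_v(c))_c$ by at most
$2\varepsilon x_v(t)/g_v(t)\le\varepsilon/\eta$ in $\ell_1$, and so changes each $r_v(c)$ by at most
$2\varepsilon$. The tree has depth less than $k$. Hence polynomially many bits suffice to simulate a run to
within total variation distance $1/8$. As we check the cost and the load after every run, this affects
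only the expected number of runs.
\end{remark}

\end{document}
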